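\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\alg}{\textsc{alg}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\poa}{{\sc Poa}\xspace}
\newcommand{\pico}{{\sc Pico}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{\Large A Simpler Analysis of Online Distributed Queue Length Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the queue monitoring problem, a server tracks the length of a FIFO queue from occasional pings sent by packets, each of which sees only the packets ahead of it. Bhaskara, Gollapudi, Im, Kollias and Munagala gave two randomized policies whose average error is $O(\eps)$ times the average queue length, one for constant-rate departures and one for arbitrary departures. We give short, self-contained proofs of both theorems. Their charging procedure for the first policy is replaced by one inequality about the packet at the head of the queue, and their iterative construction for the second by one stopping rule. The new proofs give smaller constants, and show that the factor $\ln(1/\eps)$ can be dropped from both ping probabilities.
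\end{abstract}

\section{Introduction}

A car waiting in a line can tell how many cars are in front of it, but not how many are behind. Bhaskara, Gollapudi, Im, Kollias and Munagala~\cite{BGIKM} asked how often such agents, called \emph{packets}, must report to a server for it to follow the length of the line in real time. The policies they found take a few lines to state, but their analyses are considerably longer. In this paper we show that both guarantees can be obtained by asking the same question at each time step: walking forward from the tail of the queue, how far must we go to reach a position that the server has heard from?

\smallskip \noindent {\bf Queue Monitoring Problem.} Packets join and leave a FIFO queue in discrete time. A packet knows its \emph{height} (its position, counted from the head) and its waiting time, and may send these to the server in a \emph{ping}. There is no other communication. The server outputs an estimate of the queue length at each step. We write $\alg$ for its expected absolute error and $\opt$ for the queue length, both averaged over time. The aim is to have $\alg = O(\eps)\cdot\opt$ with few pings.

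\subsection{Our Results}

The analysis in~\cite{BGIKM} has one main theorem for each of its two policies. We prove both, for the same policies and under the same hypotheses.

\smallskip \noindent {\bf Ping on Arrival.} Suppose arrivals are arbitrary and one packet departs per step. In the \poa policy, a packet that arrives at height $h$ pings at once with probability $\min(1,c/h)$ and is silent afterwards. Theorems~1 and~2 of~\cite{BGIKM}, which are equivalent, say that $c = 2\ln(1/\eps)/\eps$ gives $\alg \le 37\eps\cdot\opt$. We show in Theorem~\ref{thm:poa} that
\[ \alg \le \frac{2}{c}\cdot\opt \qquad\text{for every } c>0. \]
This lowers $37\eps$ to $2\eps$. It also shows that ping probability $\min(1,\frac{2}{\eps h})$ suffices for error $\eps\cdot\opt$, which closes the logarithmic gap to the lower bound $\Omega(\min(1,\frac{1}{\eps h}))$ for monotone ping probabilities in~\cite[Lemma~4.1]{BGIKM}.

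\smallskip \noindent {\bf Ping Continuously.} Now let departures be arbitrary too. In the \pico policy, a packet with height $h$ and waiting time $w$ pings in the current step with probability $\min(1,\frac{K}{hw})$. Theorem~3 of~\cite{BGIKM} says that for $\eps<1/5$, the choice $K = 5\ln(1/\eps)/\eps^2$ gives $\alg\le 10\eps\cdot\opt$. We show in Theorem~\ref{thm:pico} that every $K\ge 1/\eps^2$ gives $\alg\le 9\eps\cdot\opt$.

\subsection{Intuition and Technical Contributions}

For \poa, the proof in~\cite{BGIKM} adds up the error packet by packet. The time for which a packet goes unnoticed depends on later arrivals and can be its whole stay. That proof therefore truncates these times and sweeps through the packets with a charging algorithm, which carries unpaid error forward under an invariant. We add up the error step by step instead. The error at one step is a run of failed coin tosses at the tail, so its mean is at most $1/c$ times the largest arrival height in the queue. That height is at most the current queue length plus the arrival height of the \emph{head} packet. As every packet is the head exactly once, each of these two terms sums to the total delay.

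For \pico, the difficulty is to show that a given height is likely to have sent a ping that the server still trusts. Packets that have waited longer are trusted for longer but ping less often, and the waiting time at a fixed height can drop abruptly. The proof in~\cite[Lemmas~5.3 and~5.4]{BGIKM} follows a sequence of points with geometrically growing waiting times until it finds a window in which all waiting times are comparable, and then checks that this window is recent enough. We do not need comparable waiting times. We go back in time to the first step from which a ping would have expired. If this takes $L$ steps, the expiry itself bounds all waiting times in between by a multiple of $L$, and $L$ cancels when we add up the ping rates.

\subsection{Related Work}

\noindent {\bf Queue Monitoring.} The model and both policies are due to~\cite{BGIKM}, and we know of no other proofs of their guarantees. For \pico we also keep several ideas of that paper: separating under-estimation from over-estimation, treating each height separately, and the FIFO property in Lemma~\ref{lem:fifo}. Our over-estimation bound (Lemma~\ref{lem:over}) is their interval-stretching argument~\cite[Lemma~5.7]{BGIKM}, written in discrete time. Everything we use is proved below.

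\smallskip \noindent {\bf Distributed Counting.} Huang, Yi and Zhang~\cite[Section~2.1]{HYZ} track an increasing counter whose increments are reported with a fixed probability. They observe that the error, viewed backward from the present, is a truncated geometric variable. Lemma~\ref{lem:gap} is this standard observation; our contribution is the two arguments that make it applicable to a queue.

\smallskip \noindent {\bf Probe Vehicles.} The last reporting vehicle also plays a central role in traffic estimation. For instance, Comert and Cetin~\cite{CC} estimate the queue at an intersection from its position, in a stochastic model with a given fraction of reporting vehicles.

\section{The Queue Monitoring Problem}
\label{sec:model}

Number the packets in FIFO order. Packet $i$ is in the queue during the integer steps $a_i\le t<d_i$, where $a_i<d_i$ and both sequences are non-decreasing in $i$. Let $h_t$ be the number of packets in the queue at step $t$. All activity takes place in $[0,T]$, and $h_0=h_T=0$. While packet $i$ is present, its height $h_{it}\in\{1,\dots,h_t\}$ counts itself and the packets ahead of it, and its waiting time $w_{it}=t-a_i+1$ counts the current step.\footnote{For \pico, the steps of packet $i$ are written in~\cite{BGIKM} as $(a_i,d_i]$, with waiting times $1,\dots,d_i-a_i$. This is the same convention with the labels $a_i$ and $d_i$ shifted by one.}

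\smallskip \noindent {\bf Policies and error.} A policy consists of a ping algorithm $\cP$ for the packets and an estimation algorithm $\cE$, which computes an estimate $e_t$ from the pings sent up to step $t$. As in~\cite{BGIKM}, the arrivals and departures do not depend on the packets' coins, so we treat them as fixed. All coin tosses are independent. We compare
\[ \alg = \frac1T\sum_{t=0}^T \E\,|h_t-e_t| \qquad\text{with}\qquad \opt=\frac1T\sum_{t=0}^T h_t . \]

\smallskip \noindent {\bf The gap at the tail.} We need two facts from probability. The first is that a ping attempted with probability $\min(1,x)$ fails with probability at most $\exp(-x)$. The second is the following.

\begin{lemma}
\label{lem:gap}
Let $\lambda>0$. Suppose the heights $1,\dots,h$ are marked independently, and each stays unmarked with probability at most $\exp(-\lambda)$. Let $m$ be the largest marked height, or $0$ if there is none. Then $\E[h-m]\le 1/\lambda$.
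\end{lemma}
\begin{proof}
For $1\le k\le h$, we have $h-m\ge k$ exactly when the top $k$ heights are unmarked. Hence $\E[h-m]\le\sum_{k\ge1}\exp(-k\lambda)=1/(\exp(\lambda)-1)\le 1/\lambda$.
\end{proof}

\smallskip \noindent {\bf Roadmap.} We apply this lemma to \poa in Section~\ref{sec:poa} and to \pico in Section~\ref{sec:pico}. The two sections can be read independently.

\section{\poa Policy for Constant-rate Departures}
\label{sec:poa}

In this section departures occur at unit rate: every packet advances one position per step, and leaves after one step at the head. Let $H_i$ be the height of packet $i$ on arrival. While it is in the queue,
\begin{equation}
\label{eq:unit}
H_i = h_{it}+(t-a_i).
\end{equation}
The policy has a parameter $c>0$.

\begin{itemize}
\item Ping algorithm $\cP$: At step $a_i$, packet $i$ sends $(a_i,H_i)$ with probability $\min(1,c/H_i)$.
\item Estimation algorithm $\cE$: If $i$ is the last packet in FIFO order to have pinged by step $t$, output $e_t=\max(0,H_i-(t-a_i))$. Before the first ping, output $0$.
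\end{itemize}

\begin{theorem}
\label{thm:poa}
For arbitrary arrivals and unit-rate departures, \poa satisfies $\alg\le\min(1,2/c)\cdot\opt$. In particular, if $\eps\in(0,1)$ and $c=2\ln(1/\eps)/\eps$, then $\alg\le 2\eps\cdot\opt$.
\end{theorem}

\begin{proof}
Fix a step $t$, and mark the heights of those packets in the queue that pinged on arrival. By~\eqref{eq:unit}, $e_t$ is the largest marked height, or $0$ if there is none. Thus $0\le e_t\le h_t$, which gives $\alg\le\opt$ and shows that there is no error when the queue is empty.

Suppose $h_t>0$, and let $j(t)$ be the packet at the head. Every packet $i$ in the queue arrived no earlier than $j(t)$, so~\eqref{eq:unit} gives
\[ H_i \;\le\; h_t+(t-a_{j(t)}) \;\le\; h_t+H_{j(t)} . \]
Lemma~\ref{lem:gap} therefore applies with $\lambda=c/(h_t+H_{j(t)})$, and
\begin{equation}
\label{eq:step}
\E[h_t-e_t]\le \frac{h_t+H_{j(t)}}{c}.
\end{equation}
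Packet $i$ spends exactly one step at the head and exactly $H_i$ steps in the queue, so
\begin{equation}
\label{eq:count}
\sum_{t:\,h_t>0} H_{j(t)}=\sum_i H_i=\sum_t h_t .
\end{equation}
Summing~\eqref{eq:step} over $t$ now gives $\alg\le(2/c)\cdot\opt$. For the last claim, use $2/c=\eps/\ln(1/\eps)\le2\eps$ when $\eps\le1/2$, and $1\le 2\eps$ otherwise.
\end{proof}

\smallskip \noindent {\bf Packet lags.} Theorem~2 of~\cite{BGIKM} states the guarantee in terms of the lags $\delta_i=\E[\min(H_i,a_k-a_i)]$, where $k$ is the first packet $k\ge i$ that pings ($a_k=\infty$ if none does). The minimum is the number of steps $t$ at which packet $i$ is in the queue at a height above $e_t$. Hence $\sum_i\delta_i=\sum_t\E[h_t-e_t]$, and by~\eqref{eq:count} the last claim of Theorem~\ref{thm:poa} reads $\sum_i\delta_i\le 2\eps\sum_i H_i$.

\smallskip
A single burst shows that the constant $2$ in the bound $2/c$ cannot be lowered.

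\begin{example}
Let $c$ be a positive integer, and let $n>c$ packets arrive together. Packet $i$ is missed for $i$ steps if none of $i,\dots,n$ pings, and is never missed otherwise. So $\delta_i=i\binom{i-1}{c}/\binom nc=(c+1)\binom{i}{c+1}/\binom nc$, and these sum to $(n+1)(n-c)/(c+2)$. Since $\sum_iH_i=n(n+1)/2$, the ratio $\alg/\opt$ tends to $2/(c+2)$ as $n\to\infty$.
\end{example}

\section{Arbitrary Arrivals and Departures: The \pico Policy}
\label{sec:pico}

\subsection{The Policy}

The policy has parameters $K,\alpha>0$. The choice in~\cite{BGIKM} is $K=5\ln(1/\eps)/\eps^2$ and $\alpha=3\eps$.

\begin{itemize}
\item Ping algorithm $\cP$: At each step $s$ of its stay, packet $i$ sends $(h_{is},w_{is})$ with probability $\min\big(1,\frac{K}{h_{is}w_{is}}\big)$.
\item Estimation algorithm $\cE$: Call a ping $(y,w)$ sent at step $s$ \emph{live} at step $t$ if $0\le t-s\le\alpha w$. Let $m_t$ be the largest height reported by a ping that is live at $t$, or $0$ if there is none. Output $e_t=(1+\alpha)m_t$.
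\end{itemize}

\subsection{Analysis}

\begin{theorem}
\label{thm:pico}
For arbitrary arrivals and departures, \pico satisfies
\[ \alg\le\Big(2\alpha+\alpha^2+\frac{2(1+\alpha)}{\alpha K}\Big)\cdot\opt . \]
In particular, if $\eps\in(0,1/5)$ and $\alpha=3\eps$, then $\alg\le9\eps\cdot\opt$ for every $K\ge1/\eps^2$, including $K=5\ln(1/\eps)/\eps^2$.
\end{theorem}

Let $w(s,y)$ be the waiting time of the packet at height $y$ at step $s$, and set $w(s,y)=0$ if $h_s<y$. The FIFO rule enters the proof only through the next inequality.

\begin{lemma}
\label{lem:fifo}
If $s\le s'$ and $y\le y'$, then $w(s',y')\le w(s,y)+(s'-s)$.
\end{lemma}
\begin{proof}
We may assume $w(s',y')>s'-s$. Then the packet at height $y'$ at step $s'$ was already present at step $s$, at a height of at least $y'\ge y$. The packet at height $y$ at step $s$ arrived no later than it did, so $w(s,y)\ge w(s',y')-(s'-s)$.
\end{proof}

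\subsubsection{Bounding Under-estimation}

We write $x^+=\max(x,0)$.

\begin{lemma}
\label{lem:under}
At every step $t$, we have $\E[(h_t-m_t)^+]\le\frac{1+\alpha}{\alpha K}\,h_t$.
\end{lemma}
\begin{proof}
Assume $h_t>0$, so that $t\ge1$. Mark a height $y\le h_t$ if some ping reporting height $y$ is live at $t$. Different heights depend on disjoint sets of coin tosses, so they are marked independently. Also, $m_t$ is at least the largest marked height.

Fix $y\le h_t$, and let $L$ be the least positive integer with
\[ \alpha\, w(t-L,y)<L . \]
It exists, and $L\le t$, because $w(0,y)=0$. Consider the $L$ steps $s\in(t-L,t]$. At each of them, height $y$ is occupied and $t-s\le\alpha\,w(s,y)$. This holds for $s=t$ since $y\le h_t$, and for $s<t$ by the minimality of $L$. So a ping from height $y$ at any of these steps marks $y$. Moreover, by Lemma~\ref{lem:fifo} and the choice of $L$,
\[ w(s,y)\le w(t-L,y)+L<\frac{1+\alpha}{\alpha}\,L . \]
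Hence $y$ stays unmarked with probability at most
\[ \exp\Big(-\sum_{s=t-L+1}^{t}\frac{K}{y\,w(s,y)}\Big)\le\exp\Big(-\frac{\alpha K}{(1+\alpha)h_t}\Big), \]
and Lemma~\ref{lem:gap} gives the claim.
\end{proof}

\subsubsection{Bounding Over-estimation}

\begin{lemma}
\label{lem:over}
For every outcome of the coins, $\sum_t m_t\le(1+\alpha)\sum_t h_t$.
\end{lemma}
\begin{proof}
Fix an integer $y\ge1$, and split the steps $s$ with $h_s\ge y$ into maximal runs $\{a+1,\dots,b\}$. A ping reporting height at least $y$ is sent during one of these runs. Since $w(a,y)=0$, its waiting time is at most $b-a$ by Lemma~\ref{lem:fifo}. It can therefore be live only in the interval $(a,\,b+\alpha(b-a)]$, which contains at most $(1+\alpha)(b-a)$ steps. Adding over the runs gives
\[ |\{t: m_t\ge y\}|\le(1+\alpha)\,|\{t:h_t\ge y\}| , \]
and the lemma follows by summing over $y$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:pico}}

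Since $e_t=(1+\alpha)m_t\ge m_t$, we have
\[ |h_t-e_t| = e_t-h_t+2(h_t-e_t)^+ \le (1+\alpha)m_t-h_t+2(h_t-m_t)^+ . \]
Sum over $t$, take expectations, and apply Lemmas~\ref{lem:under} and~\ref{lem:over}. This gives
\[ \alg\le\Big((1+\alpha)^2-1+\frac{2(1+\alpha)}{\alpha K}\Big)\cdot\opt , \]
which is the first claim. For $\alpha=3\eps$ and $K\ge1/\eps^2$, the coefficient is at most $(\frac{20}{3}+11\eps)\eps$, and this is less than $9\eps$ when $\eps<1/5$. \qed

\section{Conclusion}

Both guarantees of~\cite{BGIKM} follow from bounding, at each step, the run of unreported heights at the tail of the queue. For \poa this yields the best possible constant in a bound of the form $O(1/c)$. For \pico it shows that a ping probability of order $1/(\eps^2hw)$ is enough. We do not know whether a different estimation algorithm could achieve the same error with a smaller power of $1/\eps$.

\end{document}
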